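\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[Concave Kikuchi entropies]{Concave Kikuchi entropies and the cluster variation method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Kikuchi entropy is a linear combination of entropies of overlapping marginals, indexed by a poset of regions. We determine when it is concave, for every region graph, every choice of real coefficients, and all finite alphabets with at least two letters. The coefficients must have nonnegative sum on each upset of a preorder that we attach to the region graph. For regions ordered by inclusion, this shows that the sufficient condition of Pakzad and Anantharam and of Heskes is also necessary. Loh and Wibisono had proved this for two layers. We also determine when the associated variational problem has a unique solution for every choice of potentials. For the cluster variation method with $n$ clusters, we show that concavity forces the absolute values of the coefficients to sum to at most $3n-2$, and that this is sharp for odd $n$. As a consequence, concavity can be decided in polynomial time from the clusters alone, although there may be exponentially many regions.
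\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The entropy of many dependent random variables is hard to compute. Kikuchi~\cite{Kikuchi} proposed replacing it by a signed sum of entropies of small overlapping sets of variables. In his cluster variation method the coefficients come from the M\"obius function of a poset~\cite{An}. The region graphs of Yedidia, Freeman and Weiss~\cite{YFW} allow other posets, and their reweighted versions allow other coefficients. These approximations underlie generalized belief propagation; see~\cite{WJ} for a survey.

Some of the coefficients are negative, so the approximate entropy may or may not be concave. When it is concave, the approximation is the value of a convex optimization problem. When it is not, the optimum can fail to be unique. Our aim is to decide which case occurs.

A sufficient condition has been known for over twenty years. Pakzad and Anantharam~\cite{PA} showed that the entropy of the cluster variation method is concave if the coefficients have nonnegative sum on every upset of regions. Heskes~\cite{Heskes} gave an equivalent condition, for general coefficients, which says that the negative terms can be absorbed into conditional entropies. Related conditions appear in~\cite{MY}, and free energies certified in this way are called \emph{provably convex} in~\cite{WYM}. Less has been known about the converse. Watanabe and Fukumizu~\cite{WF} proved it for the Bethe entropy of a graph. Loh and Wibisono~\cite{LW} proved sufficiency for arbitrary weights, and necessity in the reweighted Bethe case, where the region graph has two layers. Their paper is the closest to ours. As far as we know, the converse has remained open for general region graphs.

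We settle this problem. Like the two converses just mentioned, our proof looks near the boundary of the domain. The new step is to construct, for each relevant upset, a boundary point at which exactly the regions of that upset contribute a singular term.

The rest of this section fixes notation. Section~\ref{sec:label} introduces saturated upsets and admissible labelings. In Section~\ref{sec:concave} we prove that admissibility is equivalent to concavity (Theorem~\ref{thm:main}). Section~\ref{sec:strict} characterizes strict concavity and uniqueness of the optimum (Theorem~\ref{thm:strict}). We turn to the cluster variation method in Section~\ref{sec:cvm}. There we describe the concave cases by a weakening of the running intersection property (Theorem~\ref{thm:cvm}), show that they are sparse (Theorem~\ref{thm:sparse}), and recognize them in polynomial time (Algorithm~\ref{alg}). Section~\ref{sec:families} works out some standard families, and Section~\ref{sec:conclusion} lists two questions.

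\subsection{Posets and region graphs}

We follow~\cite[Chapter 3]{EC1} for poset terminology. A subset of a poset is \emph{connected} if its comparability graph is connected, and its \emph{components} are the components of that graph.

Fix a finite set $V$ of variables. A \emph{region graph} is a finite poset $R$ together with a nonempty set $V_r\subseteq V$ for each $r\in R$, such that $s\le r$ implies $V_s\subseteq V_r$. The elements of $R$ are called \emph{regions}. Different regions may have the same variables, and $V_s\subseteq V_r$ need not imply $s\le r$. This generality covers factor graphs and junction graphs. The most common case is an \emph{inclusion poset}, where $R$ is a family of nonempty subsets of $V$ ordered by inclusion and $V_r=r$.

A \emph{labeling} is a function $\rho:R\to\RR$. Its values are often called counting numbers. For $U\subseteq R$ we write $\rho(U)=\sum_{r\in U}\rho(r)$.

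\subsection{The corresponding entropies}

Each variable $v$ takes values in a finite alphabet $X_v$ containing two letters $0$ and $1$, and possibly others. Put $X_K=\prod_{v\in K}X_v$ for $K\subseteq V$. The \emph{local polytope} $\LL(R)$ consists of the families $\tau=(\tau_r)_{r\in R}$ in which $\tau_r$ is a probability distribution on $X_{V_r}$, and $\tau_s$ is a marginal of $\tau_r$ whenever $s\le r$. It contains the family of uniform distributions. Hence its relative interior consists of the families with all entries positive. The \emph{marginal polytope} $\MM(R)\subseteq\LL(R)$ consists of the families of marginals of a single distribution on $X_V$.

Let $H$ be the Shannon entropy, with natural logarithms. The \emph{Kikuchi entropy} of a labeling $\rho$ is
\[
H_\rho(\tau)=\sum_{r\in R}\rho(r)H(\tau_r).
\]
A graphical model supplies a linear function $\theta$ on $\LL(R)$, given by its potentials. The Kikuchi approximation to its log partition function is the maximum of $\theta+H_\rho$ on $\LL(R)$.

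\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.2,yscale=1.3]
\node (A) at (-1,2) {$012$};
\node (B) at (0,2) {$013$};
\node (C) at (1,2) {$023$};
\node (a) at (-1,1) {$01$};
\node (b) at (0,1) {$02$};
\node (c) at (1,1) {$03$};
\node (z) at (0,0) {$0$};
\draw (A)--(a)--(B)--(c)--(C)--(b)--(A);
\draw (a)--(z)--(b);
\draw (z)--(c);
\foreach \x in {-1,0,1}{
 \node[red] at (\x-0.36,2) {$+1$};
 \node[red] at (\x-0.33,1) {$-1$};}
\node[red] at (-0.3,-0.1) {$+1$};
\end{tikzpicture}
\caption{An inclusion poset on $V=\{0,1,2,3\}$, with a labeling in red.}
\label{fig:wheel}
\end{figure}

For the labeling in Figure~\ref{fig:wheel} we have
\[
H_\rho=\bigl(H(\tau_{012})-H(\tau_{01})\bigr)+\bigl(H(\tau_{023})-H(\tau_{02})\bigr)+\bigl(H(\tau_{013})-H(\tau_{03})\bigr)+H(\tau_0).
\]
Each bracket is a conditional entropy. A conditional entropy is a concave function of the joint distribution, by the log sum inequality~\cite[Section 2.7]{CT}. So this $H_\rho$ is concave. We will see that every concave Kikuchi entropy can be written in this way.

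\section{Saturated upsets and labelings}\label{sec:label}

The constraints defining $\LL(R)$ can force $\tau_s$ to be a marginal of $\tau_r$ even when $s$ and $r$ are incomparable. We begin by recording these extra relations.

For nonempty $K\subseteq V$, let $R_K=\{r\in R\mid K\subseteq V_r\}$. Write $r\sim_K s$ if $r$ and $s$ lie in the same component of $R_K$.

\begin{definition}
Write $s\preceq r$ if $V_s\subseteq V_r$ and $s\sim_{V_s}r$. A set $U\subseteq R$ is a \emph{saturated upset} if $s\in U$ and $s\preceq r$ imply $r\in U$.
\end{definition}

\begin{lemma}\label{lem:sat}
The following hold.
\begin{enumerate}
\item[(a)] The relation $\preceq$ is a preorder, and $s\le r$ implies $s\preceq r$.
\item[(b)] If $s\preceq r$ and $\tau\in\LL(R)$, then $\tau_s$ is a marginal of $\tau_r$.
\item[(c)] Every component of $R$, and every component of each $R_K$, is a saturated upset.
\end{enumerate}
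\end{lemma}

\begin{proof}
If $\varnothing\ne K\subseteq J$, then $R_J\subseteq R_K$, so $r\sim_J s$ implies $r\sim_K s$. This gives transitivity in (a) and the statement about $R_K$ in (c). The remaining parts of (a) and (c) are clear. For (b), comparable members of $R_K$ have the same marginal on $X_K$, so this marginal is constant on each component of $R_K$. Now take $K=V_s$.
\end{proof}

In an inclusion poset, $\preceq$ is inclusion and every upset is saturated.

\begin{definition}
A labeling $\rho$ is \emph{admissible} if $\rho(U)\ge0$ for every saturated upset $U$. It is \emph{strictly admissible} if, in addition, $\rho(U)>0$ whenever $U$ is a component of some $R_K$.
\end{definition}

The labeling in Figure~\ref{fig:wheel} is strictly admissible, although the upset formed by the top two layers has sum $0$. The next lemma is the flow argument used for ordinary upsets in~\cite{PA,LW}. The numbers in it correspond to the allocation matrix of~\cite{Heskes}.

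\begin{lemma}\label{lem:flow}
A labeling $\rho$ is admissible if and only if there are numbers $a(r,s)\ge0$, indexed by the pairs $s\preceq r$ with $\rho(s)<0<\rho(r)$, such that
\[
\sum_r a(r,s)=-\rho(s)\ \text{ whenever }\rho(s)<0,\qquad
\sum_s a(r,s)\le\rho(r)\ \text{ whenever }\rho(r)>0.
\]
If $\rho$ is integer valued, the numbers $a(r,s)$ can be chosen to be integers.
\end{lemma}

\begin{proof}
Regard positive labels as supplies and negative labels as demands. By the supply--demand theorem~\cite{Gale}, the numbers exist if every set $S$ of negatively labeled regions has total demand at most the total supply in $U=\{r\mid s\preceq r\text{ for some }s\in S\}$. This follows from $\rho(U)\ge0$. Integrality is the usual integrality of maximum flows. Conversely, if the numbers exist, then all the demand in a saturated upset $U$ is met from within $U$, so $\rho(U)\ge0$.
\end{proof}

The relation $\preceq$ can be computed by one graph search for each region. So admissibility of a rational labeling can be tested in polynomial time with one maximum flow.

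We can also say which inequalities are needed. Let $\overline R$ be the poset of equivalence classes of $\preceq$. The saturated upsets of $R$ correspond to the upsets of $\overline R$.

\begin{proposition}\label{prop:facets}
The inequalities $\rho(U)\ge0$, where $U$ runs over the nonempty connected upsets of $\overline R$, define the cone of admissible labelings. None of them is redundant.
\end{proposition}

\begin{proof}
Let $P$ be $\overline R$ with a new minimum added. The indicator functions of upsets of $\overline R$ generate the cone of nonnegative order-preserving functions on $\overline R$. This is the braid cone of $P$, that is, the cone of order-preserving functions on $P$ modulo constants. By~\cite[Lemma 2.2]{HM}, the rays of the braid cone of a connected poset are generated by the indicators of those upsets $U$ for which both $U$ and its complement are nonempty and connected. In $P$ the complement of a proper upset is always connected. The claim follows by passing to the dual cone.
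\end{proof}

\section{Admissible labelings and concavity}\label{sec:concave}

For $K\subseteq V_r$, let $e_K\in X_{V_r}$ be the configuration equal to $1$ on $K$ and to $0$ elsewhere. The following lemma gives the boundary points that we need.

\begin{lemma}\label{lem:point}
For every saturated upset $U$ there is a $\tau\in\LL(R)$ such that $\tau_r(e_{V_r})=0$ if and only if $r\in U$.
\end{lemma}

\begin{proof}
Say that $K\subseteq V_r$ is \emph{blocked at $r$} if there is a $u\in U$ with $u\preceq r$ and $V_u\subseteq K$. The empty set is not blocked, and supersets of blocked sets are blocked. Since $U$ is saturated, $V_r$ is blocked at $r$ if and only if $r\in U$.

Let $s\le r$ and $K\subseteq V_s$. We claim that $K$ is blocked at $s$ if and only if it is blocked at $r$. Indeed, if $V_u\subseteq K$, then $s\sim_{V_u}r$, and so $u\preceq s$ if and only if $u\preceq r$.

Put $\varepsilon=2^{-|V|}$. For $K\subseteq V_r$, let $y_r(K)=0$ if $K$ is blocked at $r$, and let $y_r(K)=\varepsilon^{|K|}$ otherwise. Define
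\[
\tau_r(e_K)=\sum_{K\subseteq J\subseteq V_r}(-1)^{|J\setminus K|}\,y_r(J),
\]
and let $\tau_r$ vanish on all other configurations. If $K$ is blocked, then $\tau_r(e_K)=0$. If it is not, then
\[
\tau_r(e_K)\ge\varepsilon^{|K|}\bigl(1-(2^{|V|}-1)\varepsilon\bigr)>0.
\]
By inclusion--exclusion, $\sum_{J\supseteq K}\tau_r(e_J)=y_r(K)$. Taking $K=\varnothing$ shows that $\tau_r$ is a probability distribution. In general, $y_r(K)$ is the probability under $\tau_r$ that all the variables in $K$ equal $1$. These probabilities determine a distribution on $\{0,1\}^{V_r}$. By the claim, $y_s(K)=y_r(K)$ whenever $s\le r$ and $K\subseteq V_s$. Hence $\tau_s$ is a marginal of $\tau_r$, and $\tau\in\LL(R)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\rho$ be a labeling of a region graph $R$. The following are equivalent.
\begin{enumerate}
\item[(a)] $H_\rho$ is concave on $\LL(R)$.
\item[(b)] $\rho$ is admissible.
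\item[(c)] $H_\rho$ is a nonnegative combination of entropies $H(\tau_r)$ and conditional entropies $H(\tau_r)-H(\tau_s)$ with $s\preceq r$.
\end{enumerate}
In particular, concavity does not depend on the alphabets.
\end{theorem}

\begin{proof}
If (b) holds, Lemma~\ref{lem:flow} gives
\[
H_\rho(\tau)=\sum_{r,s}a(r,s)\bigl(H(\tau_r)-H(\tau_s)\bigr)+\sum_{\rho(r)>0}\Bigl(\rho(r)-\sum_s a(r,s)\Bigr)H(\tau_r),
\]
which is (c). By Lemma~\ref{lem:sat}(b) and the concavity of conditional entropy, (c) implies (a).

Now suppose that $\rho(U)<0$ for a saturated upset $U$, and take $\tau$ from Lemma~\ref{lem:point}. Let $\pi_r$ be the point mass at $e_{V_r}$. Then $\pi\in\LL(R)$, and so $\tau^t=(1-t)\tau+t\pi$ lies in $\LL(R)$ for $0\le t\le1$.

If $r\notin U$, then the support of $\tau^t_r$ does not change for $0\le t\le 1/2$. Hence $H(\tau^t_r)$ has bounded second derivative on this interval. If $r\in U$, then $\tau_r$ and $\pi_r$ have disjoint supports, and therefore
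\[
H(\tau_r^t)=(1-t)H(\tau_r)-t\log t-(1-t)\log(1-t).
\]
Adding over the regions, we find that as $t\to0^+$,
\[
\frac{d^2}{dt^2}H_\rho(\tau^t)=-\frac{\rho(U)}{t(1-t)}+O(1)\longrightarrow+\infty .
\]
So $H_\rho$ is not concave. Thus (a) implies (b).
\end{proof}

The same theorem answers the question for genuine joint distributions.

\begin{corollary}\label{cor:marg}
$H_\rho$ is concave on $\MM(R)$ if and only if $\rho(U)\ge0$ for every $U\subseteq R$ such that $s\in U$ and $V_s\subseteq V_r$ imply $r\in U$. For an inclusion poset, concavity on $\MM(R)$ and concavity on $\LL(R)$ are both equivalent to $\rho(U)\ge0$ for all upsets $U$.
\end{corollary}

\begin{proof}
Form $R^+$ by adding a maximum with variable set $V$ and label $0$. Forgetting the new coordinate maps $\LL(R^+)$ linearly onto $\MM(R)$ and preserves $H_\rho$. So concavity on one of these sets is equivalent to concavity on the other. Each $R^+_K$ is connected, so in $R^+$ we have $s\preceq r$ exactly when $V_s\subseteq V_r$. Now apply Theorem~\ref{thm:main} to $R^+$ and to $R$.
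\end{proof}

Saturation cannot be left out of Theorem~\ref{thm:main}. Let $R$ consist of two incomparable regions $a,b$ below a region $t$, with $V_t=\{1,2,3\}$, $V_a=\{1,2\}$ and $V_b=\{1\}$. Give $t,a,b$ the labels $1,1,-2$. The upset $\{t,b\}$ has sum $-1$. However, $b\preceq a$, so this upset is not saturated. In fact $H_\rho$ is a sum of two conditional entropies.

\begin{remark}
Theorem~\ref{thm:main} also holds for density matrices on tensor products of spaces of finite dimension at least $2$, with partial traces and von Neumann entropy. The proof of Lemma~\ref{lem:sat}(b) is unchanged, and quantum conditional entropy is concave~\cite{LR}. For necessity, restrict to diagonal matrices.
\end{remark}

\section{Strict concavity and unique maximizers}\label{sec:strict}

An admissible labeling can have sum zero on many upsets, as Figure~\ref{fig:wheel} suggests. We now show that only the components of the sets $R_K$ matter for strictness. The next lemma will be used twice, once in the interior of $\LL(R)$ and once on its boundary. We regard a function on $X_{V_r}$ as a function on $X_V$.

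\begin{lemma}\label{lem:level}
Let $\rho$ be strictly admissible. Suppose that each region $r$ is given a function $f_r$ on $X_{V_r}$ and a number $I_r\ge0$, with the following properties.
\begin{enumerate}
\item If $s\preceq r$, then $I_s\le I_r$, with equality if and only if $f_s=f_r$.
\item If $s\le r$ and $f_r$ depends only on the variables in $V_s$, then $f_s=f_r$.
\item If $I_r>0$, then $f_r$ is not constant.
\end{enumerate}
If some $I_r$ is positive, then $\sum_r\rho(r)I_r>0$.
\end{lemma}

\begin{proof}
We have
\[
\sum_r\rho(r)I_r=\int_0^\infty\rho\bigl(\{r\mid I_r>\lambda\}\bigr)\,d\lambda .
\]
By (1), the sets in the integrand are saturated upsets, so the integrand is nonnegative. Hence it is enough to show that $\rho(T)>0$, where $T$ is the set of regions at which $I_r$ is largest.

Let $U$ be a component of $T$. Since $T$ is an upset, so is $U$. By (1), the functions $f_r$ with $r\in U$ are all equal to one function $f$. Let $K$ be the set of variables on which $f$ depends. Then $K\ne\varnothing$ by (3), and $U$ is a connected subset of $R_K$. Suppose that $s\in R_K$ is comparable to some $r\in U$. If $s\ge r$, then $s\in U$. If $s\le r$, then $f_s=f_r$ by (2), so $I_s=I_r$ and again $s\in U$. Thus $U$ is a component of $R_K$, and $\rho(U)>0$. Adding over the components of $T$ finishes the proof.
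\end{proof}

\begin{theorem}\label{thm:strict}
Let $\rho$ be a labeling of a region graph $R$. The following are equivalent.
\begin{enumerate}
\item[(a)] $H_\rho$ is strictly concave on the relative interior of $\LL(R)$.
\item[(b)] $\rho$ is strictly admissible.
\item[(c)] For every linear function $\theta$, the function $\theta+H_\rho$ has a unique maximizer on $\LL(R)$.
\end{enumerate}
When these hold, the maximizer has all its entries positive.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). By continuity $H_\rho$ is concave on $\LL(R)$, so $\rho$ is admissible. Suppose that a component $U$ of some $R_K$ has $\rho(U)=0$. For $v\in K$, choose a nonzero function $g_v$ on $X_v$ whose values sum to zero, and put $g=\prod_{v\in K}g_v$. For small $|t|$, let $\tau_r^t=(1+tg)/|X_{V_r}|$ if $r\in U$, and let $\tau^t_r$ be uniform otherwise. If $s\le r$ with $r\in U$ and $s\notin U$, then $K\not\subseteq V_s$, so the marginal of $\tau_r^t$ on $X_{V_s}$ is uniform. It follows that $\tau^t$ lies in the relative interior of $\LL(R)$. The difference $H(\tau_r^t)-H(\tau_r^0)$ is the same for all $r\in U$. Hence $H_\rho(\tau^t)$ is constant, which contradicts (a).

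(b) $\Rightarrow$ (a). Let $\tau$ be in the relative interior, and let $\delta\ne0$ be a direction parallel to $\LL(R)$. The second derivative of $H_\rho$ at $\tau$ along $\delta$ is $-\sum_r\rho(r)I_r$, where
\[
f_r=\delta_r/\tau_r,\qquad I_r=\sum_x\tau_r(x)f_r(x)^2 .
\]
If $s\preceq r$, then $f_s$ is the conditional expectation of $f_r$ under $\tau_r$, given the variables in $V_s$. Conditional expectation is an orthogonal projection and $\tau_r$ has full support. This gives (1) and (2) of Lemma~\ref{lem:level}. Property (3) holds because $f_r$ has mean zero. So the second derivative is negative.

(b) $\Rightarrow$ (c). Since (a) holds, it suffices to show that no $\tau$ with a zero entry is a maximizer. Let $f_r$ be the indicator function of $\{x\mid\tau_r(x)=0\}$, and let $I_r$ be its mean under the uniform distribution. If $s\preceq r$, then $f_s(x)=1$ exactly when $f_r=1$ on every extension of $x$. This gives (1) and (2). Property (3) holds because $\tau_r$ is not identically zero. Let $\upsilon$ be the uniform family. Then
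\[
(\theta+H_\rho)\bigl((1-t)\tau+t\upsilon\bigr)=(\theta+H_\rho)(\tau)+\Bigl(\sum_r\rho(r)I_r\Bigr)\,t\log\frac1t+O(t).
\]
By Lemma~\ref{lem:level}, this exceeds $(\theta+H_\rho)(\tau)$ for small $t>0$.

(c) $\Rightarrow$ (a). Let $G$ be the least concave majorant of $H_\rho$ on $\LL(R)$, and let $\tau$ be in the relative interior. There is an affine function $\ell\ge G$ with $\ell(\tau)=G(\tau)$. The graph of $H_\rho$ is compact, so we can write $\tau$ as a convex combination $\sum\lambda_i\tau^i$, with all $\lambda_i>0$, such that $G(\tau)=\sum\lambda_iH_\rho(\tau^i)$. Each $\tau^i$ then maximizes $H_\rho-\ell$. By (c), all of them equal $\tau$. Thus $H_\rho(\tau)=\ell(\tau)$, and $H_\rho<\ell$ at every other point. As $\tau$ was arbitrary, (a) follows.
\end{proof}

\section{The cluster variation method}\label{sec:cvm}

Let $\CC$ be a family of $n\ge1$ nonempty subsets of $V$, none containing another. Its members are called \emph{clusters}. Throughout this section, $R$ is the inclusion poset of all nonempty intersections of one or more clusters. A \emph{face} is a nonempty subset of a cluster.

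The poset $R$ can be much larger than $\CC$. For example, take the cluster $B=\{1,\dots,k\}$ together with the $k$ clusters $(B\setminus\{i\})\cup\{k+i\}$. Every nonempty subset of $B$ is then a region. So the flow test of Section~\ref{sec:label} does not run in time polynomial in the size of $\CC$. We will use the structure of the concave cases to find a test that does.

\subsection{The M\"obius labeling}

The cluster variation method uses the integer labeling $c$ defined by $\sum_{s\supseteq r}c(s)=1$ for all $r\in R$. Equivalently, $c(r)=-\mu(r,\hat1)$, where $\mu$ is the M\"obius function of $R$ with a maximum added. Figure~\ref{fig:wheel} shows an example. Every face $K$ lies in a smallest region, namely the intersection of the clusters containing it. Therefore
\begin{equation}\label{eq:one}
c(R_K)=1\qquad\text{for every face }K.
\end{equation}
We extend $c$ by zero to all nonempty subsets of $V$.

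\begin{definition}
A \emph{conditional decomposition} of $\CC$ is a list of pairs $(p_i,m_i)$, where $p_i$ is a face and $m_i\subsetneq p_i$, such that for every face $K$ there is exactly one $i$ with $K\subseteq p_i$ and $K\not\subseteq m_i$.
\end{definition}

Suppose that the clusters can be ordered as $C_1,\dots,C_n$ so that, for $i>1$, the set $m_i=C_i\cap(C_1\cup\dots\cup C_{i-1})$ lies in an earlier cluster. This is the \emph{running intersection property}, which characterizes the families having a junction tree~\cite{BFMY}. With $m_1=\varnothing$, the pairs $(C_i,m_i)$ form a conditional decomposition, in which a face belongs to the first cluster containing it. The clusters in Figure~\ref{fig:wheel} have no such ordering. They still have the conditional decomposition
\[
(012,01),\quad(023,02),\quad(013,03),\quad(0,\varnothing).
\]

\begin{theorem}\label{thm:cvm}
The following are equivalent.
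\begin{enumerate}
\item[(a)] $H_c$ is concave on $\LL(R)$.
\item[(b)] For every linear $\theta$, the function $\theta+H_c$ has a unique maximizer on $\LL(R)$.
\item[(c)] The order complex of every upset of $R$ has nonnegative Euler characteristic.
\item[(d)] $\CC$ has a conditional decomposition.
\end{enumerate}
\end{theorem}

\begin{proof}
Each nonempty $R_K$ has a minimum, so it is connected. By~\eqref{eq:one}, $c$ is strictly admissible as soon as it is admissible. Theorems~\ref{thm:main} and~\ref{thm:strict} now show that (a) and (b) are both equivalent to admissibility of $c$.

The sum of $(-1)^j$ over the chains $r=r_0\subsetneq\dots\subsetneq r_j$ in $R$ satisfies the recursion defining $c(r)$. So $c(U)$ is the Euler characteristic of the order complex of $U$ for every upset $U$. Thus (c) is also equivalent to admissibility.

Suppose that $c$ is admissible. The regions strictly containing $r$ form an upset, so $c(r)\le1$. By the integral form of Lemma~\ref{lem:flow}, we can assign to each $p$ with $c(p)=1$ a set $m(p)\subsetneq p$, either empty or a negatively labeled region, so that each $s$ with $c(s)<0$ is used exactly $-c(s)$ times. For a face $K$,
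\begin{equation}\label{eq:count}
c(R_K)=\#\{p\mid c(p)=1,\ K\subseteq p,\ K\not\subseteq m(p)\}.
\end{equation}
Together with~\eqref{eq:one}, this gives (d).

Conversely, given a conditional decomposition, put
\[
c'(S)=\#\{i\mid p_i=S\}-\#\{i\mid m_i=S\}
\]
for nonempty $S\subseteq V$. For nonempty $K$, the sum of $c'(S)$ over $S\supseteq K$ is $1$ if $K$ is a face and $0$ otherwise. The same holds for $c$, so $c'=c$ by downward induction. Given an upset $U$, let $\widetilde U$ be the family of subsets of $V$ that contain a member of $U$. Then $\widetilde U\cap R=U$, and
\[
c(U)=\#\{i\mid p_i\in\widetilde U\}-\#\{i\mid m_i\in\widetilde U\}\ge0 .\qedhere
\]
\end{proof}

\subsection{Concavity implies sparsity}

For an upset $W$, say that $c$ is \emph{admissible on $W$} if $c(U)\ge0$ for all upsets $U\subseteq W$. The algorithm will need the following results in this relative form. Call $r\in W$ \emph{positive} if $c(r)>0$, and write $A_r=\{s\in R\mid s\supsetneq r\}$. Since $c(r)=1-c(A_r)$, admissibility on $W$ gives
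\begin{equation}\label{eq:pos}
c(r)=1\quad\text{and}\quad c(A_r)=0\qquad\text{for every positive }r.
\end{equation}

\begin{lemma}\label{lem:chain}
If $c$ is admissible on $W$, then any two positive regions contained in a common cluster are comparable.
\end{lemma}

\begin{proof}
Suppose that $r$ and $s$ are incomparable positive regions in a common cluster. Then $A_r\cap A_s=R_{r\cup s}$, which has sum $1$ by~\eqref{eq:one}. By~\eqref{eq:pos}, the upset $A_r\cup A_s$ has sum $-1$. This is a contradiction.
\end{proof}

Call the minimal positive members of $A_s$ the \emph{children} of a positive region $s$. By Lemma~\ref{lem:chain}, this makes the positive regions into a rooted forest. Its leaves are the clusters that lie in $W$.

\begin{lemma}\label{lem:three}
If $c$ is admissible on $W$, then every positive region which is not a cluster has at least three children.
\end{lemma}

\begin{proof}
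Let $s$ be such a region. Every cluster containing $s$ contains exactly one child of $s$. Since $s$ is the intersection of these clusters, it is also the intersection of its children. In particular, it has at least two children.

Suppose that it has exactly two, $p$ and $p'$, so that $p\cap p'=s$. The upsets $R_p$ and $R_{p'}$ are disjoint, and each has sum $1$. Put $B=A_s\setminus(R_p\cup R_{p'})$. No member of $B$ is positive, and $c(B)=-2$ by~\eqref{eq:pos}. Let $B_p$ and $B_{p'}$ consist of the members of $B$ contained in $p$ and in $p'$, respectively.

Removing from $A_s$ all the subsets of $p$ leaves an upset. Its sum is $-1-c(B_p)$, so $c(B_p)\le-1$. In the same way $c(B_{p'})\le-1$. The sets $B_p$ and $B_{p'}$ are disjoint because $p\cap p'=s$. It follows that $c$ vanishes on $B\setminus(B_p\cup B_{p'})$.

Choose $t\in B_p$ and $t'\in B_{p'}$. The region $t$ does not contain $p$, so some cluster contains $t$ but not $p$. That cluster contains $s$, so it contains $p'$. Thus $t\cup p'$ is a face. Likewise $t'\cup p$ is a face. Now consider the face $K=t\cup t'$. It lies in neither $p$ nor $p'$, so $c$ vanishes on $R_K\cap B$. Therefore
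\[
c(R_K)=c(R_{p\cup t'})+c(R_{p'\cup t})=2,
\]
which contradicts~\eqref{eq:one}.
\end{proof}

\begin{theorem}\label{thm:sparse}
If $c$ is admissible on an upset $W$, then $\sum_{r\in W}|c(r)|\le3n-2$. In particular, if $H_c$ is concave, then
\[
\sum_{r\in R}|c(r)|\le3n-2 .
\]
For every odd $n$, equality holds for some family of $n$ clusters with $H_c$ concave.
\end{theorem}

\begin{proof}
We may assume that $W$ is nonempty. Let the forest of positive regions have $P$ vertices and $k$ trees. It has at most $n$ leaves, so Lemma~\ref{lem:three} gives $2P\le3n-k$. By~\eqref{eq:pos},
\[
\sum_{r\in W}|c(r)|=2P-c(W).
\]
If $k\ge2$, the bound follows from $c(W)\ge0$. If $k=1$, the root $s$ lies in every cluster of $W$, and hence in every region of $W$. Then $W=R_s$ and $c(W)=1$, so the bound holds again.

For sharpness, we construct families with a conditional decomposition having $(3n-1)/2$ pairs and the following properties. One pair is $(S,\varnothing)$, where $S$ is the intersection of all the clusters. Every other $m_i$ contains $S$. No $m_i$ equals any $p_j$. The formula $c=c'$ in the proof of Theorem~\ref{thm:cvm} then gives $\sum|c(r)|=3n-2$.

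For $n=1$, take a single cluster. To pass from $n$ to $n+2$, introduce new variables $a,b,e,z$. Add $a,b,z$ to every old cluster, and add the clusters $\{a,e,z\}$ and $\{b,e,z\}$. In each old pair other than $(S,\varnothing)$, add $a,b,z$ to both sets. These pairs account, once each, for the faces containing an old variable outside $S$. The remaining faces are accounted for, once each, by the four pairs
\[
(S\cup\{a,b,z\},\{a,z\}),\quad(\{a,e,z\},\{e,z\}),\quad(\{b,e,z\},\{b,z\}),\quad(\{z\},\varnothing).
\]
The number of pairs has grown by three, and the stated properties hold with $\{z\}$ in place of $S$.
\end{proof}

\subsection{A recognition algorithm}

The algorithm finds the nonzero values of $c$ one at a time, from the top down. It stores the nonzero values of an integer function $\phi\le1$ on nonempty subsets of $V$. A \emph{matching} for $\phi$ assigns to each $p$ with $\phi(p)=1$ a set $m(p)\subsetneq p$, either empty or with $\phi(m(p))<0$, so that each $s$ with $\phi(s)<0$ is used exactly $-\phi(s)$ times. Given a matching and a face $K$, we have, as in~\eqref{eq:count},
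\[
N(K):=\sum_{S\supseteq K}\phi(S)=\#\{p\mid\phi(p)=1,\ K\subseteq p,\ K\not\subseteq m(p)\}.
\]
Call $K$ \emph{defective} if $N(K)\ne1$. There are too many faces to inspect them all, so we single out a few.

\begin{definition}\label{def:cand}
The \emph{candidates} of a matching are the nonempty sets of the following two kinds.
\begin{enumerate}
\item The sets $p\cap p'$, where $p\ne p'$ and $\phi(p)=\phi(p')=1$.
\item For each cluster $C$, the set obtained as follows. Start with $K=C$. As long as some $p$ with $\phi(p)=1$ satisfies $K\subseteq p$ and $K\not\subseteq m(p)$, replace $K$ by $K\cap m(p)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cand}
Suppose that $\phi$ is supported on faces and has a matching. Then every defective face is contained in a defective candidate.
\end{lemma}

\begin{proof}
Let $J$ be a defective face. If $N(J)\ge2$, let $p$ and $p'$ be two of the sets counted by $N(J)$. Both are also counted by $N(p\cap p')$. So $p\cap p'$ is a defective candidate containing $J$.

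If $N(J)=0$, choose a cluster $C\supseteq J$ and run the process in (2). Whenever $J\subseteq K\subseteq p$, the equality $N(J)=0$ forces $J\subseteq m(p)$. So $J$ remains inside $K$ throughout. The final $K$ is therefore nonempty, and $N(K)=0$ because the process has stopped.
\end{proof}

\begin{algorithm}\label{alg}
\emph{Deciding concavity for the cluster variation method.}\\
\textbf{Input}: the family of clusters $\CC$.\\
\textbf{Output}: whether $H_c$ is concave, with a conditional decomposition if it is.\\
\textbf{Method}: Set $\phi=1$ on the clusters and $\phi=0$ elsewhere. Repeat the following steps.
\begin{enumerate}
\item Find a matching $m$ for $\phi$. If there is none, return ``No''.
\item Compute the candidates. If none is defective, return ``Yes'' and the pairs $(p,m(p))$.
\item Choose a defective candidate $K$ of largest size, and set $\phi(K)=1-N(K)$.
\end{enumerate}
\end{algorithm}

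\begin{theorem}
Algorithm~\ref{alg} is correct, and it can be run in $O(n^4|V|)$ operations.
\end{theorem}

\begin{proof}
We claim that at the start of each pass there is an upset $W$ such that $\phi=c$ on $W$ and $\phi=0$ elsewhere. At first we may take $W=\CC$.

Suppose that the claim holds and that step (3) chooses $K$. By Lemma~\ref{lem:cand}, no larger face is defective. The smallest region containing $K$ has the same value of $N$ as $K$ does. Hence $K$ is itself a region. It is not in $W$, since $N=1$ on $W$ by~\eqref{eq:one}. For every region $r$,
\[
c(R_r\setminus W)=1-N(r).
\]
The right side is zero when $r\supsetneq K$. By downward induction, $c$ vanishes on $A_K\setminus W$. It follows that $c(K)=1-N(K)\ne0$. So the claim holds for the next pass with the upset $W\cup R_K$, and the support of $\phi$ has gained one set. We still have $\phi\le1$, because $N(K)\ge0$.

By Lemma~\ref{lem:flow} applied to $W$, a matching exists exactly when $c$ is admissible on $W$. So the answer ``No'' is correct by Theorem~\ref{thm:main}. If the answer is ``Yes'', then no face is defective by Lemma~\ref{lem:cand}. The pairs returned then form a conditional decomposition, and the answer is correct by Theorem~\ref{thm:cvm}.

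Whenever step (1) succeeds, $\sum|\phi|\le3n-2$ by Theorem~\ref{thm:sparse}. The support of $\phi$ starts with $n$ sets and grows in each pass, so there are at most $2n$ passes. Step (3) adds a value of size $O(n)$. Hence step (1) is always a bipartite matching problem with $O(n)$ vertices, which costs $O(n^2|V|+n^3)$. There are $O(n^2)$ candidates of the first kind, and evaluating $N$ costs $O(n|V|)$. The process in Definition~\ref{def:cand}(2) uses each $p$ at most once, so it costs $O(n^2|V|)$ for each cluster. Thus one pass costs $O(n^3|V|)$.
\end{proof}

\section{Some infinite families}\label{sec:families}

We start with posets of length at most $1$. The next result includes the Bethe entropy of a factor graph, where it is known~\cite{WF,LW}. It also covers junction graphs, whose lower regions may contain any number of variables and may overlap in any way.

\begin{proposition}\label{prop:len1}
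Let $R$ be a region graph with no chain of three elements. Let $\rho(r)$ be $1$ minus the number of regions strictly above $r$. Then $H_\rho$ is concave on $\LL(R)$ if and only if each component of the Hasse diagram of $R$ has at most one cycle.
\end{proposition}

\begin{proof}
For an upset $U$, the sum $\rho(U)$ is the number of vertices minus the number of edges in the Hasse diagram of $U$. If each component has at most one cycle, this is never negative. A component with two independent cycles has negative sum, and it is saturated by Lemma~\ref{lem:sat}(c). Now apply Theorem~\ref{thm:main}.
\end{proof}

Next we consider two classical choices of clusters.

\begin{proposition}
Let the clusters be the vertex sets of the unit squares in an $a\times b$ rectangle, where $1\le a\le b$. Then $H_c$ is concave if and only if $a=1$ or $a=b=2$.
\end{proposition}

\begin{proof}
The $ab$ squares have label $1$, and the $2ab-a-b$ edges shared by two squares have label $-1$. Together they form an upset with sum $1-(a-1)(b-1)$. This is negative outside the stated cases. If $a=1$, the Hasse diagram of $R$ is a path, and Proposition~\ref{prop:len1} applies. If $a=b=2$, the central vertex is the minimum of $R$, so $c(R)=1$. Every other upset lies in the $8$-cycle formed by the squares and the shared edges, and so it has nonnegative sum.
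\end{proof}

\begin{proposition}
Let the clusters be all the $k$-subsets of an $N$-set, where $2\le k<N$. Then $H_c$ is concave if and only if $k=2$ and $N=3$.
\end{proposition}

\begin{proof}
Each $(k-1)$-subset is a region with label $-(N-k)$. So the regions of sizes $k$ and $k-1$ form an upset with sum
\[
\binom Nk-(N-k)\binom N{k-1}=\binom Nk\,\frac{1-(k-1)(N-k)}{N-k+1}.
\]
This is negative unless $k=2$ and $N=3$. In that case the Hasse diagram is a single cycle, and Proposition~\ref{prop:len1} applies.
\end{proof}

By Corollary~\ref{cor:marg}, the failures of concavity in the last two propositions already occur among genuine joint distributions of binary variables.

\section{Conclusion}\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} uses distributions with prescribed zeros. Such distributions are not available in every class of models. For Gaussian variables, the entropy of a region is half the log determinant of its covariance matrix, up to a constant. Admissibility is still sufficient for concavity in the covariances, but Lemma~\ref{lem:point} does not apply.

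\begin{question}
For which labelings of an inclusion poset is $\sum_r\rho(r)\log\det\Sigma_r$ concave on the locally consistent families of positive definite matrices?
\end{question}

A second restriction comes from hard constraints, which confine the variational problem to a face of $\LL(R)$. A labeling that is not admissible may give a concave entropy on such a face. The Bethe approximation to the permanent is an example~\cite{Vontobel}.

\begin{question}
Given a labeled region graph and the allowed configurations in each region, can one decide in polynomial time whether $H_\rho$ is concave on the corresponding face of $\LL(R)$?
\end{question}

\end{document}
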